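\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\title{Tight Bounds for Support Optimality in Adaptive Cuckoo Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\Ps}{{\Pr}^{*}}
\newcommand{\present}{\texttt{present}}
\newcommand{\absent}{\texttt{absent}}
\setlist{noitemsep,topsep=2pt}

\begin{document}
\maketitle

\begin{abstract}
A cuckoo filter can respond to a false positive by moving the colliding element to its next hash table, which requires no extra space. Kopelowitz, McCauley, and Porat studied this Cuckooing Adaptive Cuckoo Filter with two tables and one slot per bin, so at most half full. For $n$ stored elements, false positive rate $\epsilon$, and $n$ queries with support $Q$, they gave a bound of $\epsilon|Q|+O(\epsilon^2|Q|+\log^4 n)$ expected false positives. They left other parameters open.

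We analyze cuckooing for any constant number $k\ge2$ of tables, any constant bin size, any load below the cuckoo hashing threshold, and any number $T$ of queries. If the filter starts from a uniformly random valid placement, the expected number of false positives is at most
\[
\epsilon|Q|+O\big(\epsilon|Q|\rho+\epsilon T\rho^{k-1}\big),\qquad\text{where }\rho=\frac{1+\epsilon|Q|}{n}.
\]
With two tables and one slot per bin the initial placement can be arbitrary, and the $\log^4 n$ term drops to $O(\epsilon)$.

We also show that both error terms are necessary for every filter that adapts only by relocating fingerprints, even with unlimited time and auxiliary memory.
\end{abstract}

\section{Introduction}

A \defn{filter} represents a set $S$ of $n$ elements approximately. It answers \present{} to every query in $S$, and to any fixed query outside $S$ with probability at most $\epsilon$. An answer of the second kind is a \defn{false positive}. Typically the filter sits in fast memory in front of a slow dictionary holding $S$, and each false positive wastes a dictionary access.

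\paragraph{Fixing False Positives.}
An ordinary filter makes the same mistake whenever a query recurs. An adaptive filter~\cite{MPR,Broom} uses the dictionary access to change its representation. For a cuckoo filter~\cite{Fan}, perhaps the simplest change is to evict the colliding element and let cuckoo hashing place it elsewhere. This strategy was mentioned by Mitzenmacher et al.~\cite{MPR} and first analyzed by Kopelowitz, McCauley, and Porat~\cite{KMP}, who named it the \defn{Cuckooing ACF}.

\paragraph{Support Optimality.}
Fix a query sequence in advance, and let $Q$ be its set of distinct queries. First occurrences cost at most $\epsilon|Q|$ false positives in expectation. We call a false positive \defn{repeated} if its query has occurred before, whatever the answer was then. Support optimality~\cite{KMP} asks that only $o(\epsilon|Q|)$ false positives be repeated.

The bound of~\cite{KMP} has three limitations. It covers only two tables with one slot per bin, while the experiments in that paper use four tables at $95\%$ load. It covers only $n$ queries. Finally, its additive $\log^4 n$ term dominates when $Q$ is small. The authors leave general parameters to future work, and suggest that the additive term might be removable.

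\subsection{Results}

Let $\rho=(1+\epsilon|Q|)/n$. In Section~\ref{sec:upper} we show that over $T$ queries a Cuckooing ACF with $k$ tables incurs
\[
O\big(\epsilon|Q|\rho+\epsilon T\rho^{k-1}\big)
\]
repeated false positives in expectation. This holds for every bin size $b$ and every load below the threshold at which $S$ stops fitting in the tables. For $T\le n$ the total number of false positives is bounded as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Source & Parameters & Expected false positives\\
\hline\hline
\cite{KMP} & $k=2$, $b=1$ & $\epsilon|Q|+O(\epsilon^2|Q|+\log^4 n)$\\
Theorem~\ref{thm:main} & $k=2$, any $b$ & $\epsilon|Q|+O(\epsilon^2|Q|+\epsilon)$\\
Theorem~\ref{thm:main} & $k\ge3$, any $b$ & $\epsilon|Q|+O\big((\epsilon^2|Q|+\epsilon)\,|Q|/n\big)$\\
\hline
\end{tabular}
\end{center}
Each additional table multiplies by $1/\rho$ the number of queries over which the filter stays support optimal.

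For $(k,b)=(2,1)$ our result applies to the data structure of~\cite{KMP} unchanged. For other parameters we specify the eviction order (Section~\ref{sec:operations}), and we require the initial placement to be uniformly random among the valid ones. Sampling it takes polynomial time once, and nothing extra is stored in the filter or in the dictionary. We do not prove the bound for the placement left by ordinary insertions; for $(k,b)\ne(2,1)$ that remains open.

In Section~\ref{sec:lower} we prove a matching lower bound for all filters that adapt by relocating fingerprints. We also show that our bound cannot be extended to load exactly $1/2$ when $(k,b)=(2,1)$.

\subsection{Related Work}

The broom filter~\cite{Broom}, the telescoping filter~\cite{Tele}, and the adaptive quotient filter~\cite{AQF} give guarantees even against adaptive adversaries. The last of these never forgets a false positive, so it repeats none. All three store a variable amount of extra information per element. Our subject is what can be achieved with the memory layout and lookup procedure of a plain cuckoo filter, and here we know of no improvement on~\cite{KMP}. Our lower bound builds on the mutually unfixable sets of that paper.

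Eviction walks at high load have mostly been studied for insertions. Walzer~\cite{Walzer} proved constant expected time for random walk insertion below the peeling threshold, and Bell and Frieze~\cite{BF} did so up to the load threshold for $k\ge3$ and $b=1$. These results concern a walk that starts from new hash values, whereas a repeated query starts walks from the same place many times. Like Kuszmaul and Mitzenmacher~\cite{KM}, we exploit hash values that have not yet been examined. To control their distribution we use monotonicity properties and a recursion for random matchings that go back to Heilmann and Lieb~\cite{HL}. Recursions of this kind were applied to cuckoo hashing thresholds by Lelarge~\cite{Lelarge}.

\section{The Cuckooing ACF}

Appendix~\ref{sec:symbols} lists our main symbols.

\subsection{Parameters and Internal State}

The filter has $k\ge2$ tables. Each has $N$ bins, and each bin has $b\ge1$ slots of $f$ bits. An element $x$ has a bin $h_\beta(x)$ in each table $\beta\in\{0,\ldots,k-1\}$, and one $f$-bit fingerprint. As in~\cite{KMP}, all hash values are uniform and independent. Set
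\[
\alpha=\frac{n}{kbN},\qquad \epsilon=\frac{n}{N2^f}.
\]
We treat $k$, $b$, and the \defn{load} $\alpha$ as constants. The letters $K$ and $c$ denote large and small positive constants depending only on these, and may change from line to line. The length $f$ is arbitrary.

A \defn{configuration} assigns the elements of $S$ to distinct slots, each in one of its own bins. The hash functions are redrawn until a configuration exists. The \defn{threshold} $\alpha^*_{k,b}$ is the supremum of the loads at which the first draw succeeds with probability $1-o(1)$.\footnote{For example, $\alpha^*_{2,1}=1/2$, $\alpha^*_{3,1}\approx0.918$, and $\alpha^*_{4,1}\approx0.977$~\cite{PR,XORSAT,Lelarge}. The last two values are usually derived for one shared table, which has the same local limit. Our proofs for these parameters use only the definition.}

A \defn{position} is a pair $(x,\beta)$ with $x\in S$. Its bin is $h_\beta(x)$, and it is \defn{occupied} while $x$ is stored in table $\beta$. A query $q\notin S$ \defn{marks} $(x,\beta)$ if $q$ and $x$ have the same fingerprint and $h_\beta(q)=h_\beta(x)$. This happens with probability $\epsilon/n$.

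\subsection{Operations}\label{sec:operations}

\paragraph{Build.}
The initial configuration $C_0$ is uniform among all configurations. After adding dummy elements adjacent to every slot, this amounts to sampling a perfect matching in a bipartite graph. That can be done in polynomial time to within total variation distance $n^{-k}$~\cite{JSV}. Such an error changes the false positive probability of each query by at most $k\epsilon n^{-k}$, which our bounds absorb. We therefore assume exact uniformity.

\paragraph{Query.}
The filter answers \present{} if one of the $k$ bins of $q$ holds the fingerprint of $q$. Queries in $S$ change nothing, so we ignore them. Any other query is a false positive exactly when it marks an occupied position. This has probability at most $\epsilon$ at its first occurrence. It has probability at most $k\epsilon$ at every occurrence, since there are only $kn$ positions.

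\paragraph{Fixing false positives.}
Each bin is a first-in-first-out queue, with the order given by its slots. On a false positive, the filter lists the occupied positions marked by $q$, ordered by table and then by slot. It goes through this list, and for each position that is still occupied it \defn{removes} the element and starts a \defn{walk}.

In one \defn{move} of a walk, the element $y$ that has just left table $\beta$ joins the back of its bin in table $\beta+1\bmod k$. If the bin had room, the walk ends. Otherwise the front element is \defn{displaced} and makes the next move. As in~\cite{MPR,KMP}, the dictionary supplies the elements that must be rehashed. A walk that has not ended after $\Lambda$ moves is undone. We allow any $\Lambda\ge K\log n$, including $\Lambda=\infty$.

This is the round-robin rule of~\cite[Section 2.3]{KMP} with three details settled. First, the queue order chooses whom to displace, which~\cite{KMP} leaves free. Second, a displaced element does not look ahead for an empty slot in the remaining tables, as it does in the insertion routine of~\cite{KMP}. Third, a long walk is undone and does not cause a rebuild.

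The following observation is the reversibility argument familiar from rotor-router walks.

\begin{lemma}\label{lem:reverse}
Let the state of a walk consist of the queues, the element about to move, and the bin it has just left. No state occurs twice in a walk. In particular every walk ends, even if $\Lambda=\infty$.
\end{lemma}
\begin{proof}
A move that displaces an element can be recovered from the resulting state, because the element that moved is at the back of the bin just left. So the first state to recur would have to be the initial one. But the bin just left has room in the initial state, and is full in every later state.
\end{proof}

\section{Bounding the Number of Repeated False Positives}\label{sec:upper}

\begin{theorem}\label{thm:main}
Fix $k\ge2$, $b\ge1$, and $\alpha<\alpha^*_{k,b}$. Consider any sequence of $T$ queries with support $Q$, and let $\rho=(1+\epsilon|Q|)/n$. The Cuckooing ACF incurs $O(\epsilon|Q|\rho+\epsilon T\rho^{k-1})$ repeated false positives in expectation. Hence its expected total number of false positives is at most
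\[
\epsilon|Q|+O\big(\epsilon|Q|\rho+\epsilon T\rho^{k-1}\big).
\]
If $(k,b)=(2,1)$, this holds for any $C_0$ chosen independently of the hash values of the queries, and also if long walks cause rebuilds.
\end{theorem}

The filter is therefore support optimal whenever $\epsilon|Q|=o(n)$ and $T=o(|Q|/\rho^{k-1})$. For example, with four tables, asking one query $n^2$ times costs at most $\epsilon(1+O(1/n))$ false positives in expectation.

If $\rho$ is bounded below by a constant, the theorem follows from the trivial bound $k\epsilon T$. So throughout this section we assume that $\rho$ is below a sufficiently small constant. Since $\rho\ge1/n$, this also makes $n$ large.

Section~\ref{sec:two} handles $(k,b)=(2,1)$, where the cuckoo graph has small components. In general it has a giant component, and the proof has three parts. First, we show that a hash value that the filter has not yet used behaves much like a uniform one (Sections~\ref{sec:empty} and~\ref{sec:expose}). Second, we show that a query can fail many times only if many walks interact, or if it meets a small and unlikely obstruction (Section~\ref{sec:clusters}). Third, we show that interactions are rare by adding one query to a run of all the others (Section~\ref{sec:add}).

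\subsection{Two Tables With One Slot per Bin}\label{sec:two}

View bins as vertices and elements as edges. Fix a query $q$ and a position $(x,\beta)$, and condition on $q$ marking it. This does not affect the graph. Let $v=h_\beta(x)$, and let $\Gamma$ be the component of $x$.

Since $n/N=2\alpha<1$, the exploration of $\Gamma$ is dominated by a subcritical branching process. Thus $|\Gamma|$ has an exponential tail, and $\Gamma$ contains a cycle with probability $O(1/n)$. A position of $\Gamma$ in a bin other than $v$ is marked by $q$ with probability at most $1/N$, and by some other query with probability at most $\rho$. So with probability $1-O(\rho)$, the component is a tree with fewer than $\Lambda$ edges and all its marked positions lie in $v$.

In that case every walk in $\Gamma$ starts at $v$ and moves away from it, so no element ever enters $v$. Hence $(x,\beta)$ is unoccupied after the first occurrence of $q$. Summing over the $2n$ positions, each later occurrence is a false positive with probability $O(\epsilon\rho)$.

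Now suppose that long walks cause rebuilds. Each component has at most one cycle, so a walk moves each element at most twice. A set of hash functions can therefore be discarded only if it has a component of size $\Omega(\Lambda)$. This has probability $O(n^{-2})$ and is independent of the hash values of the queries. The probability that $q$ marks a position under any later set of hash functions is then $O(\epsilon n^{-2})$. This proves Theorem~\ref{thm:main} for $(k,b)=(2,1)$.

In the rest of Section~\ref{sec:upper} we assume that
\[
d:=(k-1)b\ge2 .
\]

\subsection{Empty Slots in a Random Configuration}\label{sec:empty}

An \defn{instance} $H$ is a set of elements with their bins, possibly with some slots deleted. Let $M(H)$ be its number of configurations, and call $H$ \defn{feasible} if $M(H)>0$. For feasible $H$, a uniform configuration leaves the slot $s$ empty with probability $p_H(s)=M(H-s)/M(H)$. We put $p_H(s)=0$ for deleted slots. Counting by the slot of $x$ gives
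\begin{equation}\label{eq:add}
\frac{M(H)}{M(H-x)}=\sum_{s\text{ in a bin of }x}p_{H-x}(s).
\end{equation}
For a bin $v$, let $\omega_H(v)$ be the maximum of $1/p_H(s)$ over its slots. We call $v$ \defn{$t$-heavy} if $\omega_H(v)>t$.

Let $G_j$ be the instance with $j$ independent random elements, not conditioned on feasibility. Let $G$ be the instance of the filter, which is $G_n$ conditioned on feasibility. The goal of this subsection is the following lemma.

\begin{lemma}\label{lem:good}
There is a $\lambda=n^{o(1)}$ such that the following event $\G$ has probability $1-O(n^{1-k})$. Write $\bar\omega_H=\min(\omega_H,\lambda)$.
\begin{enumerate}[label=(G\arabic*)]
\item $M(G-x)\le\lambda M(G)$ for all $x\in S$.
\item $\sum_v\bar\omega_G(v)^{10k}\le KN$.
\item Every table has at least $cN$ bins to which no element hashes.
\end{enumerate}
\end{lemma}

We begin with a standard alternating path argument.

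\begin{lemma}\label{lem:mono}
Let a feasible $H'$ arise from $H$ by $j$ operations, each adding an element or deleting a slot. Then $p_{H'}\le p_H$. Moreover, at most $2tj$ bins are $2t$-heavy in $H'$ without being $t$-heavy in $H$.
\end{lemma}
\begin{proof}
For the first claim it suffices to show, for any instance $J$, element $y$, and slots $s\ne u$, that
\[
M(J-y)M(J-u)\le M(J)M(J-y-u),\qquad M(J)M(J-s-u)\le M(J-s)M(J-u).
\]
Given a pair of configurations counted on the left, exchange them along the alternating path that starts at $y$ in the first case, or at $s$ in the second (where the path may be empty). Every later slot on the path is entered by an edge of the second configuration, so the path avoids $u$. This is an injection into the pairs counted on the right.

The sum $\sum_s p_H(s)$ is the number of slots minus the number of elements, so it falls by exactly $j$. Each bin in the second claim contributes at least $1/(2t)$ to this fall.
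\end{proof}

Let $g_j(t)$ be the maximum over the tables of the fraction of bins that are $t$-heavy in $G_j$. Put $g_j(t)=0$ if $G_j$ is infeasible. The next lemma says that a very heavy bin needs $d$ heavy bins next to it.

\begin{lemma}\label{lem:step}
Fix a bin $v$, and let $b\le j\le n$, $t\ge2$, and $D\ge1$. Let $H$ be $G_j$, possibly with one fixed slot outside $v$ deleted. Then
\[
\Pr\big[H\text{ is feasible and }v\text{ is }(2D)^bt\text{-heavy}\big]\le Ke^{-D}+K\,\E\big[(g_{j-b}(t/2)+t/N)^d\big].
\]
\end{lemma}
\begin{proof}
More than $D$ elements hash to $v$ with probability at most $Ke^{-D}$. Suppose that at most $D$ do, and that the event holds. Let $s_1,\ldots,s_b$ be the slots of $v$. Since $p_H(s_1)\le1/2$, some element $y_1$ uses $s_1$ in at least a $1/(2D)$ fraction of the configurations. So $H_1=H-s_1-y_1$ has $M(H_1)\ge M(H)/(2D)$. By~\eqref{eq:add} applied to $H-s_1$, every other slot $u$ available to $y_1$ satisfies
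\[
p_{H_1}(u)\le M(H-s_1)/M(H_1)\le 2D\,p_H(s_1).
\]
This includes $u=s_2$, so we can repeat the argument. We obtain distinct $y_1,\ldots,y_b$ hashing to $v$, and feasible instances $H_i=H_{i-1}-s_i-y_i$, such that the other $k-1$ bins of $y_i$ are $t$-heavy in $H_i$.

There are at most $n^b$ choices of $y_1,\ldots,y_b$, and they all hash to $v$ with probability $N^{-b}$. Fix such a choice. Reveal the other $j-b$ elements, and then the remaining bins of $y_b,y_{b-1},\ldots,y_1$ in this order. The instance $H_i$ is known before we reveal $y_i$, and it arises from $G_{j-b}$ by $O(1)$ operations. By Lemma~\ref{lem:mono}, each of the $d$ bins that we reveal is $t$-heavy in its $H_i$ with conditional probability at most $g_{j-b}(t/2)+O(t/N)$.
\end{proof}

We say that an event holds \defn{with overwhelming probability} if it fails with probability $n^{-\omega(1)}$. The next lemma is where we use the definition of the threshold.

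\begin{lemma}\label{lem:tail}
Let $t_i=t_0^{(8/5)^i}$ for a large constant $t_0$, and let $I=\lceil\log_2\log_2 n\rceil$, so that $t_I=n^{o(1)}$. For all $j\le n$ and $i\le I$, with overwhelming probability
\[
g_j(2t_i)\le 2^{-2^i}+n^{-1/2+o(1)}.
\]
\end{lemma}
\begin{proof}
Let $\gamma(t)$ be the least median of the fraction of $t$-heavy bins in one table of $G$. By symmetry the table does not matter.

\emph{Concentration.} Take any set of instances of probability at least $1/3$. By the bounded differences inequality, with overwhelming probability a random instance differs from some member of the set in at most $\sqrt n\log n$ elements. Apply this to the feasible $j$-element instances in which at most a $\gamma(t)$ fraction of a given table is $t$-heavy. They have probability at least $1/3$ by Lemma~\ref{lem:mono}. Comparing two nearby instances through their common elements, again by Lemma~\ref{lem:mono}, shows that with overwhelming probability
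\begin{equation}\label{eq:conc}
g_j(2t)\le\gamma(t)+O(t\log n/\sqrt n).
\end{equation}

\emph{Base case.} We claim that for every $\eta>0$ there is a constant $t$ with $\gamma(2t)\le\eta$ for all large $n$. Suppose that $\gamma(2t)>\eta$ for infinitely many $n$. The same concentration argument shows that, with probability $1-o(1)$, at least an $\eta/2$ fraction of every table is $t$-heavy in $G_n$. Add $\xi n$ random elements one at a time, where $(1+\xi)\alpha<\alpha^*_{k,b}$. With probability $1-o(1)$ the result is feasible, and at least $(\eta/2)^k\xi n/2$ of the new elements hash only to these heavy bins. By~\eqref{eq:add} and Lemma~\ref{lem:mono}, each such element multiplies $M$ by at most $kb/t$. Every other element multiplies it by at most $kb$. Thus
\[
1\le (kb)^{(1+\xi)n}\,t^{-(\eta/2)^k\xi n/2},
\]
which is false for large $t$.

\emph{Induction.} Apply Lemma~\ref{lem:step} with $4t$ in place of $t$ and $D=t^{1/(2b)}$. For large $t$ we have $(2D)^b\cdot4t\le t^{8/5}$. A median is at most twice the mean, and $d\ge2$. So~\eqref{eq:conc} gives a constant $K_1\ge1$ such that, for all large $t\le n^{1/4}$,
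\[
\gamma(t^{8/5})\le K_1\Big(\gamma(t)^2+\exp(-t^{1/(2b)})+t^2\log^2n/n\Big).
\]
Choose $t_0$ so that $\gamma(t_0)\le1/(6K_1)$, and so that $\exp(-t_i^{1/(2b)})\le 2^{-2^{i+1}}/(9K_1^2)$ for all $i$. Induction gives $\gamma(t_i)\le\max(2^{-2^i},n^{-1/2})/(3K_1)$ for $i\le I$. Now apply~\eqref{eq:conc}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Property (G3) holds with overwhelming probability by bounded differences. So does (G2), for any $\lambda=n^{o(1)}$, because Lemma~\ref{lem:tail} bounds the average of $\bar\omega_G^{10k}$ by
\[
(2t_0)^{10k}+\sum_{i<I}(2t_{i+1})^{10k}2^{-2^i}+n^{-1/2+o(1)}=O(1).
\]

For (G1), let $D=\log^2n$, $\lambda_0=2t_I$, and $\lambda_{i+1}=2(2D)^b\lambda_i$. Below, $i$ and $n-j$ are bounded. With overwhelming probability $g_j(\lambda_i)\le n^{-1/2+o(1)}$. Lemma~\ref{lem:step} therefore gives
\[
\E\, g_j(\lambda_{i+1})\le n^{-1/2+o(1)}\,\E\, g_{j-b}(\lambda_i)+n^{-d+o(1)} .
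\]
It follows that $\E\, g_j(\lambda_{2d})\le n^{-d+o(1)}$. Set $\lambda=\lambda_{2d+2}$.

When $(k,b)=(3,1)$ we need slightly more. Let $X_1$ and $X_2$ be the fractions of $\lambda_{2d+1}$-heavy bins of $G_{j-1}-v$ in the two tables not containing $v$, or zero if this instance is infeasible. The proof of Lemma~\ref{lem:step} shows that $v$ is $\lambda$-heavy in $G_j$ with probability at most $Ke^{-D}+K\E[X_1X_2]$. By Lemmas~\ref{lem:mono} and~\ref{lem:tail}, $X_1\le n^{-1/2+o(1)}$ with overwhelming probability. By Lemma~\ref{lem:step} with one slot deleted, $\E X_2\le n^{-2+o(1)}$.

Thus $\E\, g_j(\lambda)\le n^{-d'+o(1)}$, where $d'=5/2$ for $(k,b)=(3,1)$ and $d'=d$ otherwise. If $x$ violates (G1), then by~\eqref{eq:add} all $k$ of its bins are $\lambda$-heavy in $G-x$. So (G1) fails with probability at most
\[
2n\,\E\big[g_{n-1}(\lambda)^k\big]\le n^{1-(k-1)/2-d'+o(1)} .
\]
In every case $(k-1)/2+d'>k$, which completes the proof.
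\end{proof}

\subsection{Exposing Hash Values}\label{sec:expose}

The position that $x$ occupies in $C_0$ is its \defn{home position}, and the bin of that position is its \defn{home}. Imagine an observer who initially knows $C_0$, together with any data independent of $(G,C_0)$, such as fingerprints and hash values of queries. The observer repeatedly chooses a non-home position whose bin is still unknown, and \defn{exposes} that bin. Let $\I_t$ be the observer's information at time $t$.

Call time $t$ \defn{calm} if $\Pr[\G\mid\I_s]\ge1/2$ for all $s\le t$. By Lemma~\ref{lem:good} and Doob's maximal inequality, all times are calm with probability $1-O(n^{1-k})$. From now on let $\theta=1/(10k)$.

\begin{lemma}\label{lem:expose}
Suppose that time $t$ is calm, and let $v=h_\beta(x)$ be the next bin exposed. Let the set of bins $A$ and the bin $u$ lie in table $\beta$ and be determined by $\I_t$. Then
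\begin{enumerate}[label=(\alph*)]
\item $\Pr[v\in A\mid\I_t]\ge c|A|/N$;
\item $\Pr[v\in A\text{ and time }t+1\text{ is calm}\mid\I_t]\le K(|A|/N)^{1-\theta}$;
\item $\Pr[v=u\text{ and }\G\mid\I_t]\le (K/N)\,\E[\bar\omega_G(u)\mid\I_t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition further on all hash values except $h_\beta(x)$, and write $\Pr'$ for the resulting probability. Let $G^z$ be the instance with $h_\beta(x)=z$. The configuration $C_0$ is valid for every $G^z$, and is chosen from it with probability $1/M(G^z)$. Hence
\[
{\Pr}'[v=z]=\frac{\psi(z)}{Z},\qquad\text{where }\psi(z)=\frac{M(G-x)}{M(G^z)}\text{ and }Z=\sum_z\psi(z).
\]
By~\eqref{eq:add} we have $1/(kb)\le\psi(z)\le\omega_{G-x}(z)$, and so $Z\ge N/(kb)$. If $G^z$ satisfies $\G$, then $\psi(z)\le\bar\omega_{G-x}(z)$ by (G1). Since $\bar\omega_{G-x}\le\bar\omega_G$, averaging gives (c).

If some $G^z$ satisfies $\G$, then $G-x$ satisfies (G2) by Lemma~\ref{lem:mono}. H\"older's inequality then gives
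\begin{equation}\label{eq:holder}
{\Pr}'[v\in A\text{ and }\G]\le K(|A|/N)^{1-\theta}N/Z ,
\end{equation}
and otherwise the left side is zero. At a calm time $t+1$ we have $1\le2\Pr[\G\mid\I_{t+1}]$. So the left side of (b) is at most $2\Pr[v\in A\text{ and }\G\mid\I_t]$, and (b) follows.

Finally, \eqref{eq:holder} for the whole table reads $\Pr'[\G]\le KN/Z$. Therefore $\Pr'[v\in A]\ge|A|/(kbZ)\ge c(|A|/N)\Pr'[\G]$. Averaging and using calmness gives (a).
\end{proof}

\subsection{Clusters and Traps}\label{sec:clusters}

We record a run of the filter in a graph on the bins. Call a position \defn{marked} if some query of the sequence marks it.
\begin{itemize}
\item A \defn{seed} is a bin that contains a marked home position.
\item When $x$ first moves to a non-home position $(x,\beta)$, we draw a \defn{link} from the home of $x$ to $h_\beta(x)$. The link is marked if the position is. Links remain if their walk is undone.
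\item A bin is \defn{touched} if it is a seed or the head of a link. It is a \defn{source} if it is a seed or the head of a marked link. Every walk starts in a source.
\item A link is \defn{terminal} if its head was untouched before it was drawn, and has room in $C_0$. Such a link ends its walk.
\end{itemize}
An element can leave its home only after that bin is touched, so both ends of every link are touched. The connected components of the touched bins are the \defn{clusters}. Each walk stays within one cluster.

Let $\mathrm{in}(u)$ be the number of links into $u$. The \defn{weight} of $u$ is $\mathrm{in}(u)$ if $u$ is a seed or all links into $u$ are marked, and is $\mathrm{in}(u)-1$ otherwise. The weight of a set of bins is the sum of their weights. A seed followed by a path of unmarked links has weight zero, so weight measures the departure from a fix that works at the first attempt.

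Adding a link or a seed raises the weight of one bin by zero or one. Also, the weight of $u$ is at least the number of marked links into $u$.

\begin{lemma}\label{lem:count}
At any time, a cluster of weight $w$ has at most $2w+1$ sources. A cluster with $\sigma$ sources has at most $b\sigma$ terminal links, and at most $b\sigma-1$ when one of its elements is about to move.
\end{lemma}
\begin{proof}
We have $w\ge\#\text{links}-\#\text{bins}+\#\text{seeds}\ge\#\text{seeds}-1$ by connectivity. Every source that is not a seed has positive weight. This proves the first claim.

For the second, compare the number of elements in each bin with the number in $C_0$. Only a source can lose elements, and it loses at most $b$. The heads of terminal links are distinct. Such a head has gained an element if it is not a source, and has lost at most $b-1$ if it is. So with $\tau$ terminal links, the cluster has gained at least $\tau-b\sigma$ elements. Its actual gain is $-1$ when one of its elements is about to move, and $0$ otherwise.
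\end{proof}

Next we describe what can keep an element cycling through its bins. A \defn{trap} is a nonempty set $Y\subseteq S$, connected through shared bins, in which each unmarked position of an element shares its bin with another element of $Y$. A trap with one element corresponds to a mutually unfixable set of~\cite{KMP}. We say that an element \defn{returns} each time it moves to its home position.

\begin{lemma}\label{lem:returns}
Let $R\ge1$ be a constant integer. Let $\Gamma$ be a cluster at the end of the run, with weight $w\le R$ and $\ell$ links. The following hold for the part of the run before any walk in $\Gamma$ is undone.
\begin{enumerate}[label=(\alph*)]
\item At most $4w$ elements of $\Gamma$ return.
\item Every walk in $\Gamma$ makes $O(1+\ell)$ moves.
\item If an element of $\Gamma$ with no marked non-home position returns, then $w\ge2$.
\item An element of $\Gamma$ that returns at least $(8R)^{4R}$ times lies in a trap with at most $4R$ elements.
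\end{enumerate}
\end{lemma}
\begin{proof}
Because bins are queues, an element that moves into a bin is displaced from it only after $b$ distinct other elements have moved in. Let $X$ be the set of elements of $\Gamma$ that return.

(a) Each $x\in X$ has $k-1$ links. At most $2w$ links end in bins of positive weight. If a link of $x$ ends in a bin $u$ of weight zero, then it is unmarked and is the only link into $u$. So $x$ was displaced from $u$, and $u$ is the home of $b$ elements of $X$. Hence $(k-1)|X|\le2w+|X|/b$. Since $d\ge2$ implies $k-1-1/b\ge1/2$, we get $|X|\le4w$.

(b) Elements outside $X$ make at most $\ell$ moves in all. During consecutive moves by elements of $X$, the other elements keep their bins and their relative order. By (a) only $O(1)$ states are then possible, and by Lemma~\ref{lem:reverse} none recurs.

(c) Suppose that $k\ge3$, and consider the first element of $\Gamma$ to return. It left each of its $k-1\ge2$ non-home bins either because its link was marked, or because another element arrived along a second link. All these bins have positive weight.

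Suppose that $k=2$, so $b\ge2$. By hypothesis some element is displaced from its non-home bin. Let $z$ be the first such element, and let $u$ be that bin. Two other elements entered $u$ during the stay of $z$. Each of them either has a link into $u$ or was returning. In the latter case it had been removed from its non-home bin, by the choice of $z$, so it has a marked link into a bin other than $u$. Each of the two thus accounts for a separate unit of weight.

(d) Let $x$ be such an element, and let $\tau_i=(8R)^i$. By (a) there is an $i<4R$ such that no element has its number of returns in $[\tau_i,\tau_{i+1})$. Let $Y$ be the set of elements of $\Gamma$ with at least $\tau_{i+1}$ returns. Any one bin is entered at most $R+1$ times by elements outside $X$, and at most $4R\tau_i$ times by elements of $X\setminus Y$. The total is less than $\tau_{i+1}$. An element of $Y$ is displaced at least $\tau_{i+1}$ times from each of its unmarked positions, and therefore at least once by another element of $Y$. So the component of $x$ in $Y$ is a trap.
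\end{proof}

The exponent $k-1$ in Theorem~\ref{thm:main} comes from the following count.

\begin{lemma}\label{lem:trap}
For constant $R$, a given $q\in Q$ marks a position of an element in a trap of size at most $4R$ with probability $O(\epsilon\rho^{k-1})$.
\end{lemma}
\begin{proof}
There are $O(1)$ possible shapes for the incidence graph of the trap. Fix one with $j$ elements and $B$ bins. Let $\ell$ be the number of bins that belong to only one of its elements, and let $e=kj-j-B+1\ge0$ be its number of independent cycles. The expected number of copies in $G$ is $O(n^jN^{B-kj})=O(n^{1-e})$.

The trap has $a=\max(\ell,1)$ marked positions in distinct bins, one of which is marked by $q$. Given $G$, that one is marked by $q$ with probability $\epsilon/n$. Each further one is marked either by a new query, which contributes a factor $\epsilon|Q|/n$, or by a query already used in another table, which contributes $O(1/N)$. The probability is therefore $O(\epsilon n^{-e}\rho^{a-1})=O(\epsilon\rho^{e+a-1})$.

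If $j=1$ then $a=k$. If $j\ge2$, counting incidences gives $kj\ge\ell+2(B-\ell)$, that is, $\ell+2e\ge(k-2)j+2\ge2k-2$. Then $e+a-1\ge e+\lfloor\ell/2\rfloor\ge k-1$.
\end{proof}

\subsection{Adding One Query}\label{sec:add}

In this subsection $\rho$ stays fixed, while the query sequence ranges over all sequences with at most $|Q|$ distinct queries. Fix a query $q$ of the sequence. We call $q$ \defn{active} if it marks a position that is occupied at some time. The \defn{clusters of $q$} are the final clusters that contain one of its $k$ bins, and $w_q$ is their total weight.

The \defn{background run} is the run from $C_0$ in which all occurrences of $q$ are skipped. It does not depend on the hash values of $q$. If $q$ marks no position that is ever occupied in the background run, then the two runs coincide and $q$ is not active. This suggests the following experiment, whose probabilities we denote by $\Ps$.
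\begin{enumerate}
\item Carry out the background run, exposing each bin when its link is drawn.
\item Choose one of the $kn$ positions $(x,\beta)$ uniformly. If it was never occupied, discard the experiment, so that no event is deemed to occur. Otherwise give $q$ the fingerprint of $x$, the bin $h_\beta(x)$, and uniform bins in the other tables.
\item Carry out the \defn{full run}, including $q$, from $C_0$. Expose further bins as they are needed.
\end{enumerate}
By a union bound over positions, every event $\mathcal E$ satisfies
\begin{equation}\label{eq:plant}
\Pr[q\text{ is active and }\mathcal E]\le k\epsilon\,\Ps[\mathcal E].
\end{equation}

We keep one combined graph for the experiment. It starts as the final graph of the background run, and it changes in \defn{steps}. The first $k$ steps declare the bins of $q$ to be seeds, one at a time. Each later step adds the link of a newly exposed bin. In this graph, marks refer to queries other than $q$.

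Let $U$ be the union of the components containing the bins of $q$ declared so far, and let $W$ be the weight of $U$. At any time of the full run, its seeds, links, and sources are among those of the combined graph. So the final value $W_\infty$ of $W$ is at least $w_q$. Define
\[
\phi(r)=\sup\,\Ps[W_\infty\ge r],
\]
where the supremum is over the sequence and $q$.

Let $L=\lceil\rho^{-\theta}\rceil$, and note that $L\rho n\ge n^\theta$. Let $V_r$ be the number of seeds and links in the final background clusters of weight at least $r$.

\begin{lemma}\label{lem:background}
There is an event $\mathcal B$ of probability $1-O(n^{1-k})$, determined by the observer's information after the background run, on which
\begin{enumerate}[label=(\roman*)]
\item all times in the background run are calm;
\item it has at most $kL\rho n$ seeds, and each $x\in S$ shares its fingerprint with at most $L\rho n$ of its queries;
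\item it has at most $L^2\rho n$ links, and each of its clusters has at most $K\log n$ links per source.
\end{enumerate}
Moreover, the expected number of links in the background run is $O(\rho n)$, and
\[
\E[V_r\mathbf 1_{\mathcal B}]\le Kn\big(L\rho\,\phi(r)+\rho^{2k}\big).
\]
\end{lemma}
\begin{proof}
The queries hash independently. Each marks a home position with probability at most $\epsilon$, and has a given fingerprint with probability $\epsilon N/n$. By Chernoff bounds, (ii) holds with overwhelming probability.

Assume (ii), and follow the run until a time is not calm or there are more than $L^2\rho n$ links. Until then only $O(L^2\rho n)$ bins are touched. By calmness and (G3), every table then has $\Omega(N)$ untouched bins that are empty in $C_0$. Lemma~\ref{lem:expose} gives two facts about each new link, conditional on the past. It is terminal with probability at least a constant $c_1$. It is marked and followed by a calm time with probability at most $K(L\rho)^{1-\theta}\le c_1/(2b)$.

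On the other hand, Lemma~\ref{lem:count} gives
\[
\#\text{terminal links}-b\cdot\#\text{marked links}\le b\cdot\#\text{seeds}
\]
at all times. If we do not count a link as marked when it ends the calm, the left side has drift at least $c_1/2$ per link. The right side is at most $bkL\rho n$. By Azuma's inequality, we exceed $L^2\rho n$ links while calm with probability $\exp(-\Omega(n^\theta))$. By optional stopping, the expected number of links that we follow is $O(1+\E[\#\text{seeds}])=O(\rho n)$. We fail to follow the whole run with probability $O(n^{1-k})$, and there are never more than $kn$ links, so this case adds $O(1)$ to the expectation.

To bound the sizes of clusters, give each bin $b$ \defn{tokens} when it becomes a source. Just before a link is drawn, charge it to an unspent token of the cluster containing its tail. The token is spent if the link turns out to be terminal. By Lemma~\ref{lem:count} an unspent token is always available. While we follow the run, each of the $bkN$ possible tokens is charged more than $z$ times with probability at most $(1-c_1)^z$. Taking $z=K\log n$ completes the proof of (iii).

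Taking $z\ge L$ shows that the charges beyond the first $L$ of each token number $O(ne^{-c_1L})=O(n\rho^{2k})$ in expectation. Apart from these, $V_r$ is at most $1+bL$ times the number of sources in clusters of weight at least $r$. Each such source is a bin of a query $q'$ that is active and has $w_{q'}\ge r$ in the background run. Applying~\eqref{eq:plant} to that run, there are at most $k^2\epsilon|Q|\phi(r)$ such sources in expectation.
\end{proof}

\begin{lemma}\label{lem:local}
In every step after the first $k$, the new link has its tail in $U$.
\end{lemma}
\begin{proof}
Consider $U$ just before the step. No link drawn so far in either run joins $U$ to its complement. So no element has crossed between them, and every walk so far has stayed on one side. Since $q$ has no bin outside $U$, induction on time shows that the two runs have acted identically outside $U$. If the element about to move had its home outside $U$, the background run would have made the same move, and the bin would already be exposed.
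\end{proof}

\begin{lemma}\label{lem:weight}
We have $\phi(2)=O(\rho)$, and $\phi(R)=O(\rho^{k-1})$ for a constant $R$ depending only on $k$. Furthermore,
\[
\Ps[\text{a walk in a cluster of $q$ is undone in the full run}]=O(\rho^{k-1}).
\]
\end{lemma}
\begin{proof}
We follow the steps only if $\mathcal B$ holds, and only until a time is not calm or $L^2\rho n$ steps have been made. Only $O(L^2\rho n)$ bins of the combined graph are touched during this period. As before, each exposure produces a terminal link of the full run with conditional probability at least a constant.

Fix a constant $w$. While $W\le w$, Lemma~\ref{lem:count} shows that $U$ has at most $2w+k$ sources, and hence contains at most $b(2w+k)$ terminal links of the full run. Let $J_w$ be the number of steps that we follow and that begin with $W\le w$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:steps}
\Ps[J_w\ge z]\le Ke^{-cz},
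\end{equation}
where $K$ may depend on $w$.

Call a step \defn{special} if its bin was already touched or its link is marked. Other steps leave $W$ unchanged. A special step raises $W$ by at most one, plus the weight of the background cluster that it joins to $U$, if there is one. Conditional on the past, and counting only steps that are followed by a calm time,
\begin{itemize}
\item a step is special with probability at most $K(L^2\rho)^{1-\theta}\le\rho^{1-4\theta}$, and
\item it lands in a background cluster of weight at least $r$ with probability at most $K(V_r/n)^{1-\theta}$.
\end{itemize}
For exposures this is Lemma~\ref{lem:expose}(b), and for the uniform bins of $q$ it is immediate. For the bin $h_\beta(x)$, which we declare first, note that clusters with $V$ seeds and links contain at most $(b+1)V$ positions that were ever occupied.

We have $W_\infty\ge1$ only if some step is special. Using~\eqref{eq:steps} with $z=L$,
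\[
\phi(1)\le K\big(n^{1-k}+e^{-cL}+L\rho^{1-4\theta}\big)=O(\rho^{1/2}).
\]
Now let $r,s\ge1$ be constants. For $W$ to exceed $(s-1)r$, either $s$ steps must be special, or some step must land in a background cluster of weight at least $r$. By~\eqref{eq:steps} we may again restrict attention to the first $L$ steps. Jensen's inequality and Lemma~\ref{lem:background} give
\[
\phi\big((s-1)r+1\big)\le K\Big(n^{1-k}+e^{-cL}+(L\rho^{1-4\theta})^s+L\big(L\rho\,\phi(r)+\rho^{2k}\big)^{1-\theta}\Big).
\]
Suppose that $\phi(r)=O(\rho^a)$ with $a\le k-1$. The exponent of $\rho$ in the last term is at least $a+1-\theta(a+3)\ge a+1/2$. Therefore
\[
\phi\big((s-1)r+1\big)=O\big(\rho^{k-1}+\rho^{s(1-5\theta)}+\rho^{a+1/2}\big).
\]
Taking $r=1$, $s=2$, and $a=1/2$ gives $\phi(2)=O(\rho)$. Taking $s=k$ and iterating $2k$ times gives $\phi(R)=O(\rho^{k-1})$.

For the last claim we may now assume that $W_\infty\le R$, so $U$ has $O(1)$ sources. By Lemma~\ref{lem:background}(iii), and by~\eqref{eq:steps} with $z=K\log n$, it then has $O(\log n)$ links except with probability $O(n^{1-k})$. In that case Lemma~\ref{lem:returns}(b) shows that no walk in a cluster of $q$ reaches $\Lambda$ moves.
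\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $q\in Q$. Let $T_q$ be its number of occurrences, and let $F_q$ be its number of repeated false positives. If $q$ is not active then $F_q=0$. Take $R$ from Lemma~\ref{lem:weight}, and call an active $q$ \defn{stubborn} if
\begin{itemize}
\item $w_q>R$, or
\item a walk in a cluster of $q$ is undone, or
\item $q$ marks a position of an element in a trap of size at most $4R$.
\end{itemize}
By~\eqref{eq:plant} and Lemmas~\ref{lem:trap} and~\ref{lem:weight}, $q$ is stubborn with probability $O(\epsilon\rho^{k-1})$.

Suppose that $q$ is not stubborn. Every occupied position marked by $q$ is vacated while an occurrence of $q$ is processed. So the next occurrence can be a false positive only if an element has meanwhile moved into a position marked by $q$. Thus $F_q$ is at most the number of such moves. At most $k(b+R+1)$ positions in the bins of $q$ are ever occupied, and by Lemma~\ref{lem:returns}(d) each one marked by $q$ is entered $O(1)$ times. Hence $F_q=O(1)$. It remains to show that usually $F_q=0$.

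\begin{lemma}\label{lem:first}
With probability $1-O(\epsilon\rho)$, either $q$ is stubborn or no element moves into a position marked by $q$.
\end{lemma}
\begin{proof}
We first exclude three events, each of probability $O(\epsilon\rho)$.
\begin{enumerate}
\item The query $q$ marks the position of a background link. There are $O(\rho n)$ such links in expectation, and $q$ marks each with probability $\epsilon/n$.
\item The query $q$ is active and $w_q\ge2$. Here we use~\eqref{eq:plant} and Lemma~\ref{lem:weight}.
\item The query $q$ marks a position of an element that has a second marked position. This has probability at most $kn\cdot(\epsilon/n)\cdot k(\rho+1/N)$.
\end{enumerate}
Suppose that none of these holds, that $q$ is not stubborn, and that an element moves into a position marked by $q$. By Lemma~\ref{lem:returns}(c) and the last two exclusions, this is not a home position. By the first exclusion it has no background link, and $q$, being active, must mark some home position.

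Let $\mathcal H$ be the event that the position chosen in the experiment is a home position. As in~\eqref{eq:plant}, it suffices to show that
\[
\Ps[\mathcal H\text{ holds and a bin exposed in the full run is a bin of }q]=O(\rho).
\]
Except with probability $O(\rho)$, the event $\G$ holds, $W_\infty\le1$, and the proof of Lemma~\ref{lem:weight} follows all the steps. Summing Lemma~\ref{lem:expose}(c) over the steps bounds what is left by
\[
\frac KN\sum_{\beta=0}^{k-1}\E^*\big[J_1\,\bar\omega_G(h_\beta(q))\,\mathbf 1_{\mathcal H}\big].
\]
By~\eqref{eq:steps}, $\E^*[J_1^2]=O(1)$. Given $G$ and $C_0$, the probability that $\mathcal H$ holds and $h_\beta(q)$ is a given bin is $O(1/N)$. So by Lemma~\ref{lem:good}, the second moment of $\bar\omega_G(h_\beta(q))\mathbf 1_{\mathcal H}$ is $O(1+\lambda^2n^{1-k})=O(1)$. By Cauchy--Schwarz the displayed sum is $O(1/N)=O(\rho)$.
\end{proof}

We conclude that $\E F_q=O(\epsilon\rho+\epsilon T_q\rho^{k-1})$. Summing over $q\in Q$ proves Theorem~\ref{thm:main}.

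\section{Limits of Adapting by Relocation}\label{sec:lower}

The Cuckooing ACF remembers nothing about earlier false positives and makes no attempt to choose good moves. We now show that neither memory nor planning would help by more than a constant factor.

\subsection{Definition}

\begin{definition}
A \defn{relocating filter} keeps its hash functions fixed, maintains a configuration, and answers queries as in Section~\ref{sec:operations}. It may start in any configuration, and may switch to any other between queries. Its choices may depend on private randomness, the hash values of $S$, all earlier queries and answers, and the hash values of the queries that it has answered \textnormal{\present{}}.
\end{definition}

Let a \defn{collision} be a pair consisting of a query in $Q$ and an occupied position that it marks. A query takes part in at most $kb$ collisions. So if there are $X$ collisions, a uniformly random query from $Q$ is a false positive with probability at least $X/(kb|Q|)$.

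Both proofs below use the same random sequence. It asks each of $m$ distinct queries once, and then asks $T-m$ independent uniform queries from among them. A lower bound on the expectation then also holds for some fixed sequence.

\subsection{Lower Bounds}

\begin{theorem}\label{thm:lower}
Fix $k\ge2$, $b\ge1$, and $\alpha<\alpha^*_{k,b}$. Let $n$ be large, $\epsilon m\le n$, $T\ge2m$, and $\rho=(1+\epsilon m)/n$. For every relocating filter there is a sequence of $T$ queries with $|Q|=m$ that causes $\Omega(\epsilon T\rho^{k-1})$ repeated false positives in expectation. If $\epsilon m\ge1$ and $\epsilon$ is below a sufficiently small constant, the bound improves to
\[
\Omega\big(\epsilon m\rho+\epsilon T\rho^{k-1}\big).
\]
\end{theorem}
\begin{proof}
An element with all $k$ positions marked causes a collision in every configuration. For a given element, some single query marks all $k$ with probability $\Omega((\epsilon m/n)n^{1-k})$. If $m\ge k$, splitting $Q$ into $k$ groups shows that all $k$ are marked with probability $\Omega((\epsilon m/n)^k)$. Together these give probability $\Omega((\epsilon m/n)\rho^{k-1})$. So each random query is a false positive with probability $\Omega(\epsilon\rho^{k-1})$, which proves the first claim.

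For the second, let $Q_1$ be the first $\lceil m/2\rceil$ queries and let $Q_2=Q\setminus Q_1$. Let $\beta(x)$ be a table in which $x$ is stored during at least $m/(2k)$ of the first occurrences of $Q_1$. Call $x$ \defn{spoiled} if
\begin{enumerate}
\item at most $N/(2k)$ elements have the fingerprint of $x$, and no other such element shares a bin with $x$;
\item at most $m/(8k)$ of the first occurrences of $Q_1$ are false positives; and
\item a query of $Q_2$ marks $(x,\beta(x))$.
\end{enumerate}
By Markov's inequality, the first two conditions fail with probability $O(\epsilon)$. They and $\beta(x)$ are independent of the hash values of $Q_2$. So $\Omega(\rho n)$ elements are spoiled in expectation.

Consider one of the first $\lfloor m/(8k)\rfloor$ random queries. There are $\Omega(m)$ of these, since $m\ge1/\epsilon$. Condition on the randomness of the filter and on all earlier queries and answers. Condition also on the hash values of $S$, of $Q_2$, and of the queries of $Q_1$ that have been repeated or answered \present{}. This determines the current configuration and the spoiled elements. Each remaining query of $Q_1$ has uniform hash values, subject to having been answered \absent{} at its only occurrence.

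Let $x$ be spoiled. If $x$ is now in table $\beta(x)$, it causes a collision. Otherwise it is in some table $\beta\ne\beta(x)$. At least $m/(4k)$ of the remaining queries were asked while $x$ was in table $\beta(x)$. By the first condition, uniform hash values for such a query mark $(x,\beta)$ and lead to the answer \absent{} with probability at least $\epsilon/(2n)$. Conditioning on that answer only raises this probability. In both cases $x$ causes $\Omega(\rho)$ collisions in expectation.

Each of these $\Omega(m)$ random queries is thus a false positive with probability $\Omega(\rho^2n/m)$. The total is $\Omega(\rho^2n)=\Omega(\epsilon m\rho)$.
\end{proof}

Finally we consider the threshold itself. The theorem of~\cite{KMP} is stated for $N=n$, that is, for load exactly $1/2$. However, the bound on path lengths that it takes from Pagh and Rodler~\cite{PR} requires $N\ge(1+\Omega(1))n$, and we have read the theorem with this slack. Unless the hash functions are redrawn, the slack is necessary.

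\begin{theorem}\label{thm:critical}
Let $k=2$, $b=1$, and $N=n$. Let $\epsilon$ be a small constant and let $n$ be large. For every relocating filter there is a sequence of $n$ queries with $|Q|=\lfloor\epsilon^2n\rfloor$ that causes at least $c\,\epsilon^{-1/2}\cdot\epsilon|Q|$ false positives in expectation, where $c>0$ is absolute.
\end{theorem}
\begin{proof}
Let $\delta=\epsilon^3$, so that $\epsilon|Q|/n=\delta-o(1)$. The local limit of the cuckoo graph is a Poisson branching process of mean one. So for each fixed $s$, with probability $1-o(1)$ the number of tree components with $s$ bins is $(2+o(1))n\,e^{-s}s^{s-2}/s!=\Theta(ns^{-5/2})$. This remains true after conditioning on feasibility, whose probability is bounded away from zero when $N=n$~\cite{DK}. Hence $\Omega(n\delta^{3/2})$ tree components have between $1/\delta$ and $2/\delta$ bins.

Fix such a tree and two of its bins $u\ne v$. The path from $u$ to $v$ has one more element than it has interior bins. So in every configuration, one of its two end positions, at $u$ or at $v$, is occupied. Consider the event that both end positions are marked, and that no other bin of the tree contains a marked position. Each query marks some position of the tree with probability $O(1/|Q|)$. By choosing one query for each end position, and requiring the others to mark nothing in the tree, we see that the event has probability $\Omega(\delta^2)$.

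These events are disjoint for the $\Omega(\delta^{-2})$ pairs $\{u,v\}$. So with constant probability the tree causes a collision in every configuration. The random queries therefore cause $\Omega(n\cdot n\delta^{3/2}/|Q|)=\Omega(\epsilon^{5/2}n)$ false positives in expectation.
\end{proof}

\appendix
\section{Symbol Table}\label{sec:symbols}

\begin{center}
\begin{tabular}{|c|l|}
\hline
Symbol & Meaning\\
\hline\hline
$k,\ N,\ b$ & Number of tables, bins per table, and slots per bin\\
$\alpha,\ \epsilon$ & The load $n/(kbN)$ and the false positive rate $n/(N2^f)$\\
$T,\ Q,\ \rho$ & Number of queries, their support, and $(1+\epsilon|Q|)/n$\\
$C_0,\ \Lambda$ & The initial configuration and the limit on the length of a walk\\
$d,\ \theta,\ L$ & $(k-1)b$, $\ 1/(10k)$, and $\lceil\rho^{-\theta}\rceil$\\
\hline
$M(H)$ & Number of configurations of the instance $H$\\
$p_H(s)$ & Probability that a uniform configuration leaves $s$ empty\\
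$\omega_H(v),\ \bar\omega_H(v)$ & Largest $1/p_H(s)$ in bin $v$, and its truncation at $\lambda$\\
$g_j(t)$ & Largest fraction of $t$-heavy bins in a table of $G_j$\\
$\G,\ \mathcal B$ & The events of Lemmas~\ref{lem:good} and~\ref{lem:background}\\
\hline
$w_q$ & Total weight of the clusters of $q$\\
$U,\ W$ & The part of the combined graph attached to $q$, and its weight\\
$V_r$ & Seeds and links in background clusters of weight at least $r$\\
$\phi(r)$ & Supremum of $\Ps[W_\infty\ge r]$\\
\hline
\end{tabular}
\end{center}

\end{document}
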